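\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[The Representation Problem for Linear Orders]{The Semigroup Representation Problem for Linear Orders Depends on Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ervin asked which semigroups can be represented by linear orders under the lexicographical product. We show that the question has no algebraic answer of any of the usual kinds. There is an explicit commutative semigroup that is representable if and only if the continuum hypothesis holds. A characterization by a set of forbidden subsemigroups exists if there is an extendible cardinal, and only if there is a measurable one. The set of countable representable semigroups is $\mathbf{\Sigma}^1_2$-hard.
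\end{abstract}

\maketitle

\section{Introduction}

A semigroup $S$ is \emph{representable} if there are pairwise non-isomorphic linear orders $X_s$, $s\in S$, such that the lexicographical product $X_sX_t$ is always isomorphic to $X_{st}$. Several problems in Sierpi\'nski's book \cite{Sierpinski} ask whether some pattern of equations and inequations can be realized by products of orders. Ervin \cite{Cube} pointed out that they are special cases of one question.
\begin{quote}
Which semigroups are representable?
\end{quote}

For some commutative products, the corresponding question has the simplest possible answer. Ketonen \cite{Ketonen} represented every countable commutative semigroup by countable Boolean algebras, and Trnkov\'a and Koubek \cite{Trnkova} represented every commutative semigroup by graphs. Linear orders behave differently. Ervin proved in \cite{Cube} that $X^n\cong X$ with $n>1$ implies $X^2\cong X$, so that no nontrivial finite cyclic group is representable. On the other hand, he constructed in \cite{Both} two non-isomorphic orders that divide each other on both sides, and described the general question as wide open. There is related work on cancellation and absorption by Morel \cite{Morel} and by Ervin and Gu \cite{ErvinGu}.

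These results suggest looking for a complete list of the laws obeyed by the product, or for a list of forbidden subsemigroups beginning with the cyclic groups. We show that the problem is of a different nature, even for commutative semigroups. By a \emph{clause} we mean a nonempty, finite or countably infinite disjunction of propositional variables and negated variables.

\begin{mt}
To every set $\Gamma$ of clauses one can explicitly associate a commutative semigroup $S(\Gamma)$, of cardinality $|\Gamma|+\aleph_0$, which is representable if and only if $\Gamma$ is satisfiable. The finitely generated subsemigroups of $S(\Gamma)$ are always representable.
\end{mt}

Say that $\kappa$ \emph{tests} a class of semigroups if every non-representable member of the class has a non-representable subsemigroup of size less than $\kappa$. Some cardinal does so exactly when representability within the class is characterized by a set of forbidden subsemigroups.

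\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item There is an explicit commutative semigroup that is representable if and only if the continuum hypothesis holds, and another that is representable if and only if it fails.
\item An uncountable cardinal that tests the commutative semigroups is $\omega_1$-strongly compact. In particular, there is no such cardinal unless there is a measurable cardinal. An extendible cardinal tests all semigroups.
\item The set of representable commutative semigroups with underlying set $\omega$ is $\mathbf{\Sigma}^1_1$-hard, and so is not Borel.
\end{enumerate}
\end{corollary}

Here semigroups on $\omega$ are identified with their multiplication tables, and hardness refers to Borel reductions. Without commutativity, we can go one projective level higher.

\begin{theorem}\label{sigma}
The set of representable semigroups with underlying set $\omega$ is $\mathbf{\Sigma}^1_2$-hard. In particular, it is neither analytic nor coanalytic.
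\end{theorem}

A countable list of laws, even laws in $L_{\omega_1\omega}$, defines a Borel set. The requirement that $S$ embed in a model of such laws, possibly with extra structure such as an ordering or a length function, defines an analytic set. Forbidding an analytic family of countable subsemigroups defines a coanalytic set. Thus it is a theorem of ZFC that no condition of these kinds describes the countable representable semigroups. Our results leave open the classification of the finite ones.

In Section 2 we prove an infinitary law for products and collect some tools for distinguishing orders. Section 3 contains the proof of the main theorem, Section 4 that of the corollary, and Section 5 that of Theorem \ref{sigma}. Two devices are taken from \cite{Cube,Both}: finding fixed points by passing alternately to left and right ends, and labeling sequences by parity within their tail-equivalence classes. The use of Lindenbaum's theorem on intervals of countable cofinality is also in the spirit of \cite{Cube}.

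\section{Preliminaries}

\subsection{Terminology}

We work in ZFC. Orders are nonempty, except that terms of sums may be empty. The \emph{replacement} $X(I_x)$ is the sum of the orders $I_x$, called its \emph{fibers}, along $X$. The product $XY$ is the replacement of $X$ all of whose fibers are $Y$. Products and powers with well-ordered index sets are ordered by first difference. The reverse of $X$ is $X^*$. Since $(XY)^*\cong X^*Y^*$, all of our statements have mirror images.

A product has a left endpoint exactly when all of its factors do, and likewise on the right. An order with both endpoints is \emph{closed}. We write $X\preceq Y$ if $X$ is isomorphic to an interval of $Y$. A \emph{gap} is a cut $(I,J)$ with both halves nonempty, such that $I$ has no last point and $J$ no first point. It is a \emph{$\lambda$-gap} if the cofinality of $I$ and the coinitiality of $J$ are both $\lambda$.

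Sequences $u,v\in X^\omega$ are \emph{tail-equivalent} if they become equal after deleting finite initial parts, possibly of different lengths. By choosing a representative from each class, we obtain a function $\chi$, from the sequences that are not eventually periodic to $\mathbb Z_2$, such that $\chi(xu)=\chi(u)+1$ for all $x\in X$. We call $\chi$ a \emph{parity function}.

\subsection{A descent law}

Lindenbaum's theorem (see \cite[Section 2.3]{Cube}) says that if $X$ is isomorphic to an initial segment of $Y$, and $Y$ to a final segment of $X$, then $X\cong Y$. The following consequence is well known.

\begin{lemma}\label{lind}
If $Z\preceq Y$, and $Z$ has an initial segment and a final segment isomorphic to $Y$, then $Z\cong Y$. In particular, $KY\cong Y$ whenever $K$ is closed and $KY\preceq Y$.
\end{lemma}

\begin{proof}
Write $Y\cong P+Z+Q$. Then $P+Y$ is isomorphic to an initial segment of $Y$, so $P+Y\cong Y$ by Lindenbaum's theorem. As $Z$ begins with $Y$, this gives $P+Z\cong Z$. Symmetrically $Z+Q\cong Z$.
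\end{proof}

Say that $Y$ \emph{accommodates} $K$ if $[k,k']Y\preceq Y$ for all $k\le k'$ in $K$.

\begin{lemma}\label{countable}
Suppose that $Y\preceq Y'\preceq Y$, that $Y$ accommodates $K$ and $Y'$ accommodates $K'$, and that $K,K'$ have cofinality $\omega$. Then $KY\cong K'Y'$ in either of the following cases:
\begin{itemize}
\item[(a)] $K$ and $K'$ have coinitiality $\omega$;
\item[(b)] $K$ and $K'$ have left endpoints, and $Y'$ has an initial segment isomorphic to $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ range over $\mathbb Z$ in case (a) and over $\omega$ in case (b). Choose an increasing sequence $(k_n)$ whose convex hull is $K'$. Choose a convex copy of $Y$ in $Y'$, initial in case (b), and mark it in the fiber over each $k_n$. This gives $K'Y'\cong\sum_n(Y+J_n')$, where $Y+J_n'+Y\cong Y$ by Lemma \ref{lind}. In the same way $KY\cong\sum_n(Y+J_n)$ with $Y+J_n+Y\cong Y$. Grouping the terms of
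\[
\sum_n(Y+J_n'+Y+J_n)
\]
in two ways shows that this order is isomorphic to both sums.
\end{proof}

The next proposition is the obstruction to representability behind both of our constructions.

\begin{proposition}\label{descent}
Suppose that $A_n\cong A_{n+1}Q_n$ for all $n\in\omega$, that $Y\preceq Y'\preceq Y$, and that $A_0Y\cong Y$ and $A_0Y'\cong Y'$. Suppose that no $Q_n$ has a right endpoint, and that either
\begin{itemize}
\item[(a)] no $Q_n$ has a left endpoint, or
\item[(b)] every $Q_n$ has a left endpoint, and $Y'$ has an initial segment isomorphic to $Y$.
\end{itemize}
Then $Y\cong Y'$.
\end{proposition}

\begin{proof}
Composing the projections $A_n\to A_{n+1}$ gives monotone surjections $\pi_n:A_0\to A_n$. Call two points of $A_0$ equivalent if some $\pi_n$ identifies them. The class $K$ of a point $a$ is the increasing union of the intervals $K_n=\pi_n^{-1}(\pi_n(a))$. The order $K_{n+1}$ is a replacement of $Q_n$ by fibers of $\pi_n$, one of which is $K_n$. Hence $K_{n+1}$ has points above all of $K_n$, and $K$ has cofinality $\omega$.

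In case (a), $K$ has coinitiality $\omega$ for the same reason. In case (b), every $K_n$ has a left endpoint, so $K$ has a left endpoint or has coinitiality $\omega$. Both $Y$ and $Y'$ accommodate $K$, so Lemma \ref{countable} gives $KY\cong KY'$. Summing over the classes, we get $A_0Y\cong A_0Y'$.
\end{proof}

\subsection{Fixed points and markers}

Let $E$ be the lexicographically ordered set of finitely supported functions from the non-negative rationals to $\omega_1$. The index set is isomorphic to the sum of two copies of itself, so $E^2\cong E$. Splitting off the first coordinate gives $E\cong\omega_1J$, where $J$ has a left endpoint $0$. For the rest of the paper, let
\[
B=E^*E,\qquad \Omega=B^\omega .
\]
The order $\Omega$ has cardinality $2^{\aleph_0}$ and coinitiality $\omega_1$.

We use the following standard closure fact. Let $\kappa$ be regular and uncountable, and let $\varphi$ be an isomorphism between nonempty final segments of $\kappa(Y_\alpha)$ and $\kappa(Y'_\alpha)$, where all fibers are nonempty. Then for a closed unbounded set of $\alpha$, the map $\varphi$ takes $\sum_{\beta\ge\alpha}Y_\beta$ onto $\sum_{\beta\ge\alpha}Y'_\beta$. The next lemma adapts \cite[Theorem 6.1]{Cube}.

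\begin{lemma}\label{fixed}
Let $\varphi$ be an isomorphism between nonempty initial segments of $\Omega(I_u)$ and $\Omega(I'_u)$, where all fibers are nonempty. Then $\varphi$ maps $I_u$ onto $I'_u$ for infinitely many $u$ that are not eventually periodic.
\end{lemma}

\begin{proof}
Write points of $\Omega$ as sequences $(x_0,x_1,\ldots)$ with entries alternately from $E^*$ and $E$. Both orders are replacements of $E^*$. By the mirror image of the closure fact, there are arbitrarily large $\alpha_0$ such that, with $x_0=(\alpha_0,0)$, the part $P_0$ of the first order lying over the points $\le x_0$ is mapped onto the corresponding part of the second.

Hence $\varphi$ matches nonempty final segments of the two intervals lying over $x_0$. These intervals are replacements of $E$. So there is $x_1=(\alpha_1,0)$, with $\alpha_1>\alpha_0$, such that the part $P_1$ lying over the pairs $(x_0,x)$ with $x\ge x_1$ is mapped onto its counterpart. Now $\varphi$ matches nonempty initial segments of the intervals over $(x_0,x_1)$, and we can repeat. For $u=(x_0,x_1,\ldots)$ we have $\bigcap_nP_n=I_u$, and the image of this set is $I'_u$.
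\end{proof}

In particular, an isomorphism $\Omega Y\to\Omega Y'$ takes some copy of $Y$ onto the corresponding copy of $Y'$. Iterating this, and taking intersections at limit stages, we see that
\begin{equation}\label{cancel}
B^{\omega_1}Y\cong B^{\omega_1}Y'\quad\text{implies}\quad Y\cong Y'.
\end{equation}

For regular $\kappa>2^{\aleph_0}$, the \emph{marker} $M_\kappa$ is the closed order $1+\kappa\Omega+\kappa^*$. The cut at the second plus sign is a $\kappa$-gap, which we call \emph{central}. In a product, it remembers the factors that follow the marker.

\begin{lemma}\label{marker}
An isomorphism between nonempty final segments of $\kappa\Omega Y$ and $\kappa\Omega Y'$ maps $\{m\}\times Y$ onto $\{m\}\times Y'$ for $\kappa$ many $m\in\kappa\Omega$.
\end{lemma}

\begin{proof}
For closed unboundedly many $\alpha$, it matches nonempty initial segments of $\{\alpha\}\times\Omega Y$ and $\{\alpha\}\times\Omega Y'$. Apply Lemma \ref{fixed}.
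\end{proof}

Call an order \emph{$\lambda$-tame} if each of its initial segments of cofinality $\lambda$ is the left half of a gap. Let $\lambda>2^{\aleph_0}$ be regular. The initial segments of $M_\kappa$ of cofinality $\lambda$ have the form $1+\alpha\Omega$ with $\operatorname{cf}\alpha=\lambda$. For $\alpha<\kappa$, the complement has coinitiality $\omega_1$. So $M_\kappa$ is $\lambda$-tame and has no $\lambda$-gap, apart from the central one when $\lambda=\kappa$.

\subsection{Products over arbitrary index orders}

Let $W$ and $D_w$, $w\in W$, be orders. A nonempty set $X\subseteq\prod_wD_w$ is a \emph{tree product} if the following hold.
\begin{itemize}
\item[(T1)] $X$ is totally ordered by the rule that $f<g$ if, for some $w$, we have $f(w)<g(w)$ and $f(v)\le g(v)$ for all $v<w$. (This rule always defines a partial order.)
\item[(T2)] Given $f\in X$, $w\in W$ and $d\in D_w$, some $g\in X$ agrees with $f$ below $w$ and has $g(w)=d$.
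\item[(T3)] If $J$ is a proper initial segment of $W$ and $W\setminus J$ has no first point, then the members of $X$ with a given restriction to $J$ have at most two germs at the left end of $W\setminus J$.
\end{itemize}
Two functions have the same \emph{germ} at an end if they agree on a nonempty segment at that end. Finite lexicographical products are tree products. A \emph{block} of $X$ consists of all members that agree with a given one on a given initial segment of $W$. By (T1), blocks are intervals. By (T2), the block determined by the coordinates below $w$ is a replacement of $D_w$ with nonempty fibers. So each $\lambda$-gap of $D_w$ gives a $\lambda$-gap inside this block, which we say has \emph{position} $w$.

\begin{lemma}\label{gaps}
Suppose that $\lambda>|W|$ is infinite and regular, and that every $D_w$ is $\lambda$-tame. Then a tree product $X$ is $\lambda$-tame, and all of its $\lambda$-gaps arise in the way just described.
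\end{lemma}

\begin{proof}
Let $(f_\alpha)_{\alpha<\lambda}$ be increasing in $X$. Let $J$ be the largest initial segment of $W$ on which every coordinate of the sequence is eventually constant. Since $|W|<\lambda$, we may assume that all $f_\alpha$ agree on $J$. In particular $J\ne W$.

Suppose that $W\setminus J$ has no first point. By (T3) and the pigeonhole principle, there is $w\notin J$ such that $\lambda$ many $f_\alpha$ agree up to and including $w$. Since blocks are intervals, all sufficiently late $f_\alpha$ do so. This contradicts the choice of $J$.

So $W\setminus J$ has a first point $w$. The sequence $f_\alpha(w)$ is non-decreasing and not eventually constant, so it determines a gap of $D_w$. The cut determined by $(f_\alpha)$ is the corresponding gap in the common block, and the right halves of these two gaps have the same coinitiality.
\end{proof}

\section{Proof of the main theorem}

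In any representation of a semigroup, each element either has or lacks a right endpoint. We will read this information as a truth assignment, and use Proposition \ref{descent} to force the assignment to satisfy the clauses. The difficulty is in the converse. The multiplication table must not reveal the assignment, so we need commuting orders that obey the same relations however the endpoints are distributed. These come from the following proposition. Subscripts of $C$ are read modulo $2$.

\begin{proposition}\label{group}
Let $H$ be a linearly ordered abelian group with a least positive element $\varepsilon$. Let $\delta:H\to\mathbb Z$ be a non-decreasing homomorphism with $\delta(\varepsilon)=0$, and suppose that $\delta(b)=1$. Then there are orders $X_h$, for $h\ge0$, and $C_0,C_1$ such that
\[
X_gX_h\cong X_{g+h},\qquad X_hC_i\cong C_{i+\delta(h)}\cong C_iX_h,\qquad C_iC_j\cong C_0^2,
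\]
and the orders $X_h$, $C_0$, $C_1$, $C_0^2$, $C_0^3,\ldots$ are pairwise non-isomorphic.
\end{proposition}

We prove this in the next two subsections.

\subsection{The orders $X_h$}

Fix a regular $\kappa>|H|+2^{\aleph_0}$, and let $M=M_\kappa$. A \emph{trace} consists of a gap $\gamma$ of $H$ together with the germ, just to the left of $\gamma$, of a partial function from $H$ to $M$. Let $\Lambda$ be the disjoint union of the set of traces and a copy of $H$. The group $H$ acts on $\Lambda$ by translation, and we write the action as $t+h$. Choose distinct regular cardinals $\kappa_t>\kappa$ for $t\in\Lambda$, give $\Lambda$ a reverse well-ordering, and put
\[
D=1+M+\sum_{t\in\Lambda}M_{\kappa_t}+1 .
\]
An increasing sequence in $D$ meets only finitely many summands. So for regular $\lambda\ge\kappa$, the order $D$ is $\lambda$-tame, and its $\lambda$-gaps are central gaps of summands.

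Let $*_t$ be the right endpoint of $M_{\kappa_t}$. A \emph{run} is one of the following functions from $H$ to $D$: the constant $\min D$, the constant $\max D$, or
\[
r_t(w)=*_{t-w}\qquad(t\in\Lambda).
\]
Distinct runs differ everywhere, and no run takes a value in $M$. The translate of $r_t$ by $h$ is $r_{t+h}$.

Every cut of $H$ with nonempty halves is either a gap or lies between points $w$ and $w+\varepsilon$. The cuts $(\{\delta<n\},\{\delta\ge n\})$, $n\in\mathbb Z$, are gaps, and translations permute them. Insert a new \emph{special position} into each of them. Given an interval $I$ of $H$, consider functions $f$ that assign a point of $D$ to each point of $I$, and a point of $\Omega$ to each special position lying between points of $I$. Call $f$ \emph{admissible} if its values on $I$ obey the following rule at every gap $\gamma$ of $I$.
\begin{quote}
If $f$ agrees with a run just to the left of $\gamma$, then it agrees with the same run just to the right. Otherwise, just to the right of $\gamma$ it agrees with $r_t$, where $t$ is the trace of $f\res f^{-1}[M]$ at $\gamma$.
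\end{quote}

Let $X_h$ be the set of admissible functions on $(-h,0]$. Thus $X_0$ is a singleton. Functions that agree up to a gap, including its special position if it has one, continue to agree beyond it. So distinct members of $X_h$ have a first difference, and we order them by it. An admissible function on an initial segment can always be completed: use the prescribed run if the segment ends at a gap, and any run otherwise. Hence $X_h$ is a tree product.

The rule is invariant under translation, and imposes no condition at the cut between $w$ and $w+\varepsilon$. It follows that $X_gX_h\cong X_{g+h}$, and that a block determined by the coordinates below $w\in H$ is a copy of $DX_{-w}$. There are $\delta(h)$ special positions in $(-h,0]$. If $\delta(h)=0$, the two constant runs show that $X_h$ is closed.

By a \emph{marked gap} of \emph{color} $\lambda$ we mean a $\lambda$-gap, where $\lambda$ is $\kappa$ or some $\kappa_t$. Isomorphisms preserve marked gaps and their colors. By Lemma \ref{gaps}, each marked gap of $X_h$ comes from a central gap of $D$ at some position $w\in H$. Observe that
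\begin{equation}\label{read}
\begin{array}{c}
\text{if $f(w)=*_t$, then the last marked gap of position $w$}\\
\text{to the left of $f$ has color $\kappa_t$.}
\end{array}
\end{equation}

\begin{lemma}\label{rigid}
If $X_g\cong X_h$, then $g=h$.
\end{lemma}

\begin{proof}
Suppose that $\varphi:X_g\to X_h$ is an isomorphism and $g\ne h$. A \emph{mismatch} is a pair of blocks $P$ and $P'=\varphi[P]$, determined by the values of functions $f$ and $f'$ up to and including points $w$ and $w'$ of $H$, where $w\ne w'$. The pair $X_g,X_h$ is a mismatch, with $w=-g$ and $w'=-h$. A mismatch is \emph{fresh} if $f(w)=f'(w')$ is a point of $M$ that occurs at no earlier position of either function. We will construct a strictly decreasing sequence of fresh mismatches indexed by all the ordinals, which is absurd.

Suppose that $\varphi$ changes the position of a marked gap. Then Lemma \ref{marker} gives a mismatch, strictly contained in any block that has this gap inside it. If the color is $\kappa$, the mismatch can be taken fresh, since the lemma offers $\kappa$ values and fewer than $\kappa$ have occurred earlier.

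For the successor step, take a mismatch $P,P'$, say with $w<w'$. There is a $\kappa$-gap inside $P$ of position $w+\varepsilon$. Its image is inside $P'$, so has position at least $w'+\varepsilon$. Hence there is a strictly smaller fresh mismatch. If $w>w'$, use $\varphi^{-1}$ instead.

At a limit stage we have fresh mismatches $P_\xi,P'_\xi$, with strictly increasing positions $w_\xi$ and $w'_\xi$. These converge to gaps $\gamma$ and $\gamma'$ of $H$. The intersections $P=\bigcap P_\xi$ and $P'=\bigcap P_\xi'$ are nonempty blocks, and $\varphi[P]=P'$. Choose $f\in P$ and let $f'=\varphi(f)$. The function $f$ takes values in $M$ cofinally below $\gamma$, so it does not agree with a run there. It therefore continues with $r_t$, where $t$ is its trace at $\gamma$. Likewise $f'$ continues after $\gamma'$ with $r_{t'}$, where $t'$ is its trace.

We have $t\ne t'$. Otherwise $\gamma=\gamma'$, and for large $\xi$ both $f$ and $f'$ take the value $f(w_\xi)=f'(w'_\xi)$ at both of the positions $w_\xi$ and $w'_\xi$, contrary to freshness.

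Suppose that $\varphi$ preserved the position of every marked gap inside $P$. These positions are exactly the points $w\le0$ to the right of $\gamma$, and similarly for $P'$, so $\gamma=\gamma'$. For $w$ just to the right of $\gamma$, observation \eqref{read} then gives $t-w=t'-w$, a contradiction. So $\varphi$ changes the position of a marked gap inside $P$. We obtain a mismatch within $P,P'$, and then a fresh one.
\end{proof}

\subsection{The orders $C_0$ and $C_1$}

Here we follow the plan of \cite{Both}, with $H$ in place of $\mathbb Z$. Fix $u_*\in\Omega$. For $h\in H\subseteq\Lambda$, let $L_h$ consist of the admissible functions on $(-\infty,0]$ that, on some nonempty initial segment, agree with $r_h$ and take the value $u_*$ at special positions. Order $L_h$ by first difference. Translation gives $L_hX_g\cong L_{h-g}$.

The points $-nb$ are coinitial in $H$, so $L_h$ is an increasing union of intervals isomorphic to $X_{nb}$, $n\in\omega$. No $*_t$ is an endpoint of $D$, so each of these intervals extends the previous one on both sides. Thus $L_h$ has cofinality and coinitiality $\omega$. For $i\in\mathbb Z_2$, let
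\[
I_i=\sum_{\delta(h)\equiv i}L_h ,
\]
with the summands arranged in the order of $H$. Then $I_iX_g\cong I_{i+\delta(g)}$.

We claim that $I_0\not\cong I_1$. An increasing sequence in $I_i$ of regular length $\lambda\ge\kappa$ eventually lies in one of the intervals $X_{nb}$ of one $L_h$. This interval is $\lambda$-tame. So each marked gap of $I_i$ is inside such an interval, and has a position $w$. By Lemma \ref{marker}, an isomorphism $I_0\to I_1$ preserves the type of $X_{-w}$, and by Lemma \ref{rigid} it preserves $w$. If it sends a point of $L_h$ into $L_{h'}$, then \eqref{read}, applied at a sufficiently early position, gives $h=h'$. This is impossible, since $\delta(h)$ is even and $\delta(h')$ is odd.

Let $\mu$ be a regular cardinal greater than the sizes of $\Omega$, $X_b^\omega$, $I_0$, $I_1$ and all $X_h$. Put $F_i=(\Omega+\mu)I_i$. Then $F_0\not\cong F_1$ by Lemma \ref{fixed}. Let $Z\subseteq X_b^\omega$ consist of the sequences that are not eventually periodic, let $\chi$ be a parity function on $Z$, and define
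\[
C_i=Z\bigl(F_{\chi(x)+i}\bigr).
\]

We first check the products. Multiplying the fibers gives $C_iX_h\cong C_{i+\delta(h)}$, and concatenating sequences gives $X_bC_i\cong C_{i+1}$. If $p\ge0$ and $\delta(p)=0$, then $X_p$ is closed and
\[
X_pC_i\preceq X_{2b-p}X_pC_i\cong C_i ,
\]
so $X_pC_i\cong C_i$ by Lemma \ref{lind}. Every $h\ge0$ satisfies $h=\delta(h)b+p$ or $h+p=\delta(h)b$ for some such $p$. Hence $X_hC_i\cong C_{i+\delta(h)}$.

Since $X_{2nb}C_0\cong C_0$, the order $C_0$ accommodates every $L_h$. By Lemma \ref{countable}, $L_hC_0\cong L_{h+b}C_0$. Summing gives $I_0C_0\cong I_1C_0$, and therefore $C_0C_0\cong C_1C_0$. The remaining products follow from $C_iC_1\cong C_iX_bC_0\cong C_{i+1}C_0$.

Next, suppose that $\varphi:C_0\to C_1$ is an isomorphism. The members of $X_b$ that equal $\min D$ up to the unique special position form an initial segment $\Omega K$, where $K$ has a left endpoint. By Lemma \ref{fixed}, for some $u_0\in\Omega$ the map $\varphi$ matches the parts of $C_0$ and $C_1$ with first coordinate in $\{u_0\}\times K$. It therefore matches nonempty initial segments of the parts with first coordinate $x_0=(u_0,\min K)$. Repeat the argument in each later coordinate, choosing the $u_n$ distinct. Then $x=(x_0,x_1,\ldots)$ lies in $Z$. Taking intersections, we find that $\varphi$ maps $F_{\chi(x)}$ onto $F_{\chi(x)+1}$, a contradiction.

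Finally, the ordinal $\mu^{k+1}$ has cofinality $\mu$ and is isomorphic to its nonempty final segments. If it embeds in none of the terms of a sum, then it does not embed in the sum when there are fewer than $\mu$ terms, and $\mu^{k+2}$ does not embed in the sum when the terms are indexed by $\mu$. By induction, $\mu^k$ embeds in $C_i^k$ and $\mu^{k+1}$ does not. Since $\mu$ embeds in no $X_h$, this separates the remaining orders and proves Proposition \ref{group}. \qed

\subsection{The semigroup $S(\Gamma)$}

Let $V$ be the set of variables occurring in $\Gamma$. (The argument works equally well for any larger set.) Truth assignments form the compact space $2^V$. Write each $\psi\in\Gamma$ as $\bigvee_{n\in\omega}\ell_n$, repeating terms if necessary. Let $U_{\psi,n}$ be the clopen set of assignments that make $\ell_0,\ldots,\ell_n$ false.

Let $G$ be the direct sum of the group of continuous functions $2^V\to\mathbb Z$ and the free abelian group on symbols $a_\psi$, $\psi\in\Gamma$. Let $b$ be the constant function $1$. For clopen $U$, let $p_U$ be twice the indicator function of $U$. Let $T$ be the submonoid of $G$ generated by $b$, the $p_U$, and the elements
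\[
a_{\psi,n}=a_\psi-\sum_{m<n}p_{U_{\psi,m}} .
\]
The function part of any $t\in T$ has constant parity $\pi(t)\in\mathbb Z_2$. Define
\[
S(\Gamma)=T\cup\{c_0,c_1\}\cup\{d_2,d_3,\ldots\},
\]
extending the addition of $T$ commutatively by
\begin{gather*}
t+c_i=c_{i+\pi(t)},\qquad t+d_k=d_k,\\
c_i+c_j=d_2,\qquad c_i+d_k=d_{k+1},\qquad d_k+d_l=d_{k+l}.
\end{gather*}
This is a quotient of the monoid $T\times\mathbb N$, and has cardinality $|\Gamma|+\aleph_0$.

\begin{proof}[Proof of the main theorem]
Suppose that $x\in2^V$ satisfies $\Gamma$. Define $\delta:G\to\mathbb Z$ by evaluating functions at $x$ and setting
\[
\delta(a_\psi)=2\,\bigl|\{m:x\in U_{\psi,m}\}\bigr| .
\]
This is finite because $x$ satisfies $\psi$. On $T$, the map $\delta$ is non-negative and congruent to $\pi$ modulo $2$. Order $G$ first by $\delta$, then by the coefficients of the $a_\psi$, and then by the function part. The last two comparisons are lexicographical, along well-orderings of $\Gamma$ and $2^V$. All generators of $T$ are then non-negative. Let $H=G\times\mathbb Z$, ordered lexicographically, with $\delta$ ignoring the last coordinate. By Proposition \ref{group}, the assignment $t\mapsto X_{(t,0)}$, $c_i\mapsto C_i$, $d_k\mapsto C_0^k$ represents $S(\Gamma)$.

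A finitely generated subsemigroup requires only finitely many of the generators $a_{\psi,n}$. The same argument represents it for any $\Gamma$: take $x$ arbitrary and the $\delta(a_\psi)$ even and sufficiently large.

Conversely, suppose that $s\mapsto[s]$ is a representation and that $\Gamma$ is unsatisfiable. No $[s]$ is empty, since $s+c_0\ne s$. Let $Y=[c_0]$ and $Y'=[c_1]$. Then $[b]Y\cong Y'$ and $[b]Y'\cong Y$, so $Y\preceq Y'\preceq Y$. By Lemma \ref{lind}, $[b]$ is not closed. Reversing all orders if necessary, assume that it has no right endpoint.

The clopen sets $U$ for which $[p_U]$ has a right endpoint do not cover $2^V$. For otherwise finitely many would, the sum of the corresponding $p_U$ would have the form $b+t$ with $t\in T$, and $[b]$ would have a right endpoint. Choose $x$ outside all of these sets. If $[b]$ has no left endpoint, choose $x'$ in the same way for left endpoints. If it has one, let $x'=x$. In this case $Y'$ begins with a copy of $Y$, and every $[p_U]$ has a left endpoint, since $p_U+p_{2^V\setminus U}=2b$.

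Choose clauses $\psi$ and $\psi'$ in $\Gamma$ that are false at $x$ and $x'$ respectively. Proposition \ref{descent} applies to
\[
A_n=[a_{\psi,n}+a_{\psi',n}],\qquad Q_n=[p_{U_{\psi,n}}+p_{U_{\psi',n}}].
\]
It gives $[c_0]\cong[c_1]$, a contradiction.
\end{proof}

\section{Set-theoretic consequences}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Take variables $v_{r,s,n}$ for distinct reals $r,s$ and $n\in\omega$, with the clauses
\[
\bigvee_n(v_{r,s,n}\vee v_{s,r,n}),\qquad \neg v_{r,s,n}\vee\neg v_{r,s',n}\quad(s\ne s').
\]
They are satisfiable exactly when there are countable sets $F(r)$ such that $s\in F(r)$ or $r\in F(s)$ for all $r\ne s$. This is Sierpi\'nski's classical equivalent of the continuum hypothesis. Indeed, initial segments of a well-ordering of type $\omega_1$ provide such sets. If instead $2^{\aleph_0}>\aleph_1$, take a set $A$ of $\aleph_1$ reals and a real $s\notin A\cup\bigcup_{r\in A}F(r)$. Then $F(s)$ would have to contain $A$.

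For the negation, take variables $v_{\alpha,n}$ and $e_{\alpha,\beta,n}$ for $\alpha<\beta<\omega_2$ and $n\in\omega$. Use the clauses $\bigvee_ne_{\alpha,\beta,n}$, together with finite clauses saying that $e_{\alpha,\beta,n}$ implies that $v_{\alpha,n}$ and $v_{\beta,n}$ have different values. These are satisfiable exactly when $2^{\aleph_0}\ge\aleph_2$.

(2) An uncountable $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter \cite{BM}. Suppose that $\kappa$ tests the commutative semigroups, and let $\mathcal F$ be a $\kappa$-complete filter on a set $I$. Take variables $v_A$ for $A\subseteq I$. Let $\Gamma$ consist of the clauses $v_A$ for $A\in\mathcal F$, the clauses $v_A\vee v_{I\setminus A}$, and the clauses $\bigvee_n\neg v_{A_n}$ for sequences with $\bigcap_nA_n=\emptyset$.

Any $\Gamma'\subseteq\Gamma$ of size less than $\kappa$ is satisfied by a principal ultrafilter. Every subsemigroup of $S(\Gamma)$ of size less than $\kappa$ lies in $S(\Gamma')$ for some such $\Gamma'$, formed with the same set of variables, and so is representable. Hence $S(\Gamma)$ is representable and $\Gamma$ is satisfiable. A satisfying assignment is a countably complete ultrafilter extending $\mathcal F$. Applied to the cobounded filter on $\kappa^+$, this gives a nonprincipal countably complete ultrafilter, and hence a measurable cardinal.

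Now let $\kappa$ be extendible. This means that for every $\eta>\kappa$ there is an elementary $j:V_\eta\to V_\zeta$ with critical point $\kappa$ and $j(\kappa)>\eta$. Suppose that all subsemigroups of $S$ of size less than $\kappa$ are representable. Take a limit $\eta>\kappa+|S|$ such that $V_\eta$ contains $S$ and representations of all of them. The subsemigroup $j[S]$ of $j(S)$ has size less than $j(\kappa)$, so by elementarity $V_\zeta$ satisfies that it is representable. As $\zeta$ is a limit, $V_\zeta$ contains all maps between the representing orders. Hence $S\cong j[S]$ really is representable.

(3) Given a tree $R\subseteq\omega^{<\omega}$, take variables $v_t$ for $t\in\omega^{<\omega}$. Let $\Gamma_R$ consist of $v_\emptyset$, all clauses $\neg v_t\vee\bigvee_nv_{tn}$, and the clauses $\neg v_t$ for $t\notin R$. Then $\Gamma_R$ is satisfiable exactly when $R$ has an infinite branch, which is a $\mathbf{\Sigma}^1_1$-complete condition \cite{Kechris}. The semigroups $S(\Gamma_R)$ are infinite subsemigroups of one countable semigroup, and depend on $R$ in a Borel way. Listing their elements in a fixed order gives the required reduction.
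\end{proof}

\section{Countable semigroups}

In this section we prove Theorem \ref{sigma}. Endpoints will again select a real $x$, but the descent law will now force a tree depending on $x$ to be well-founded. We first record that a product can be split at its markers. Call an order \emph{$\kappa$-free} if it is $\kappa$-tame and has no $\kappa$-gap. Orders of size less than $\kappa$, and markers other than $M_\kappa$, are $\kappa$-free. By Lemma \ref{gaps}, so are tree products of countably many $\kappa$-free orders.

\begin{lemma}\label{split}
If all $U_i$ and $U_i'$ are $\kappa$-free and
\[
U_0M_\kappa U_1\cdots M_\kappa U_k\cong U'_0M_\kappa U'_1\cdots M_\kappa U'_l,
\]
then $k=l$ and $U_i\cong U_i'$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{gaps}, every $\kappa$-gap comes from a displayed marker. A gap from the $i$th marker is a limit from the left of gaps from the $j$th exactly when $j>i$. So if we repeatedly discard the $\kappa$-gaps that are not limits from the left of remaining ones, we remove the markers one at a time, from last to first. Thus $k=l$, and the case $k=0$ is trivial. If $k>0$, the isomorphism matches the gaps from the first markers. These are ordered as $U_0$ and $U_0'$, so $U_0\cong U_0'$. By Lemma \ref{marker}, the products following the first markers are isomorphic, and we finish by induction.
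\end{proof}

\subsection{The semigroup $S_R$}

For a tree $R$ on $2\times\omega$ and $x\in2^\omega$, let
\[
R_x=\{t:(x\res|t|,t)\in R\}.
\]
By the normal form for coanalytic sets \cite{Kechris}, the set of $R$ for which some $R_x$ is well-founded is $\mathbf{\Sigma}^1_2$-complete. It suffices to construct, in a Borel way, a countably infinite semigroup $S_R$ that is representable exactly when $R$ lies in this set.

Replace each $R_x$ with the tree of pairs $(t,t')$ of equal length such that $t\in R_x$ or $t'\in R_x$, and identify $\omega\times\omega$ with $\omega$. This does not affect well-foundedness. So we may assume that
\begin{equation}\label{common}
\text{if no $R_x$ is well-founded, then any two share an infinite branch.}
\end{equation}

Let $L$ be the set of pairs $z=(t,\sigma)$ with $\sigma\in2^{<\omega}$, $|\sigma|\ge|t|$ and $(\sigma\res|t|,t)\in R$, and write $\sigma(z)=\sigma$. Order $L$ first by the Kleene--Brouwer ordering of $t$, in which extensions come earlier, and then by a fixed well-ordering of $\sigma$. If $R_x$ is well-founded, then $L_x=\{z\in L:\sigma(z)\subseteq x\}$ is well-ordered. Let $\bot$ be a new point below $L$.

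Let $\chi$ be a parity function on $\Omega=B^\omega$, with values $0,1$. Let $D$ be the replacement of $\Omega$ whose fiber at $u$ has $1+\chi(u)$ points, or one point if $u$ is eventually periodic. Then $B^2D\cong D$, while $BD\not\cong D$ by Lemma \ref{fixed}. Let $G$ be the countable semigroup of order types generated by the types $e,f,d$ of $E^*,E,D$, and put $b=ef$. In $G$ we have
\begin{equation}\label{gadget}
e^2=e,\qquad f^2=f,\qquad b^2d=d\ne bd .
\end{equation}

The generators of $S_R$ are the elements of $G$; symbols $p_\sigma$ for $\sigma\in2^{<\omega}$; symbols $l_n,r_n$ for $n\in\omega$; symbols $w_{yz}$ for $y<z$ in $L\cup\{\bot\}$; and symbols $g_0,g_1,c_0,c_1$. The relations, written as rewriting rules, are these.
\begin{itemize}
\item[(R1)] Two adjacent elements of $G$ are replaced by their product.
\item[(R2)] $l_nbr_n\to\prod_{\sigma\in2^n}p_\sigma$, with the factors in lexicographical order.
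\item[(R3)] $w_{yz}\,p_{\sigma(z)}\,w_{zz'}\to w_{yz'}$.
\item[(R4)] $g_ic_j\to c_i$, and $sc_j\to c_j$ for each generator $s\notin\{g_0,g_1,c_0,c_1\}$.
\end{itemize}
Each rule lowers the number of letters $l_n$, or preserves it and lowers the length. The only overlaps are those of (R1) with itself, of (R3) with itself, and of (R1)--(R3) with (R4). In each case the two reductions lead to a common word. By Newman's lemma, each element of $S_R$ is given by a unique irreducible word. Listing these words in a fixed order makes the table of $S_R$ a Borel function of $R$. Also, $G$ embeds in $S_R$, we have $c_0\ne c_1$, and $sc_0\ne s$ for all $s$.

\subsection{From a representation to a real}

Suppose that $s\mapsto[s]$ represents $S_R$. As before, no $[s]$ is empty.

We claim that \eqref{gadget} forces $[b]$ to have no endpoints. By symmetry, suppose that it has a left endpoint, so that $[e]$ and $[f]$ do too. If $[e]$ has no right endpoint, apply Proposition \ref{descent}(b) with $A_n=Q_n=[e]$, $Y=[d]$ and $Y'=[bd]$. This gives $d=bd$. If $[f]$ has no right endpoint, apply it with $A_n=Q_n=[f]$, $Y=[fd]$ and $Y'=[fbd]$, which are interchanged by left multiplication by $[fe]$. This gives $fd=fbd$, and so again $bd=d$. If both have right endpoints, Lemma \ref{lind} gives $bd=d$. Each case contradicts \eqref{gadget}.

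By (R2), for each $n$ there is $\sigma\in2^n$ such that $[p_\sigma]$ has no right endpoint. By compactness, there is $x\in2^\omega$ each of whose initial segments is extended by such a $\sigma$. Choose $x'$ in the same way for left endpoints.

Suppose that no section of $R$ is well-founded. By \eqref{common}, $R_x$ and $R_{x'}$ share a branch $t$. For even $k$, choose $\sigma_k\supseteq x\res k$ such that $[p_{\sigma_k}]$ has no right endpoint. For odd $k$, choose $\sigma_k\supseteq x'\res k$ such that it has no left endpoint. The points $z_k=(t\res k,\sigma_k)$ decrease in $L$. Put $A_n=[w_{\bot z_{2n}}]$. Two applications of (R3) give $A_n\cong A_{n+1}Q_n$, where $[p_{\sigma_{2n+2}}]$ and $[p_{\sigma_{2n+1}}]$ are factors of $Q_n$. Thus $Q_n$ has no endpoints. By (R4), we have $A_0[c_i]\cong[c_i]$ and $[c_0]\preceq[c_1]\preceq[c_0]$. Proposition \ref{descent}(a) now gives $[c_0]\cong[c_1]$, a contradiction.

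\subsection{From a real to a representation}

Suppose that $R_x$ is well-founded. Choose markers
\[
\mathsf m_\sigma,\mathsf m'_\sigma\quad(\sigma\in2^{<\omega}),\qquad
\mathsf n_z,\mathsf n'_z\quad(z\in L\cup\{\bot\}),\qquad
\mathsf q_i,\mathsf q_i'\quad(i=0,1),
\]
belonging to distinct regular cardinals above $2^{\aleph_1}$. Let the elements of $G$ represent themselves. Put $[p_\sigma]=\mathsf m_\sigma B\mathsf m'_\sigma$ if $\sigma\subseteq x$, and $[p_\sigma]=\mathsf m_\sigma\mathsf m'_\sigma$ otherwise. The product $\prod_{\sigma\in2^n}[p_\sigma]$ has exactly one factor $B$. Let $[l_n]$ and $[r_n]$ be the products of the markers before and after it. Then (R1) and (R2) hold.

For $z\in L$, let $D_z=\mathsf n_z[p_{\sigma(z)}]\mathsf n'_z$. This order is closed unless $z\in L_x$. For an interval $I\subseteq L$, let $P(I)$ consist of the functions $h\in\prod_{z\in I}D_z$ with the following property: every nonempty final segment of $I$ without a first point has a nonempty initial segment on which $h$ takes only least values or only greatest values. Since $L_x$ is well-ordered, such a final segment begins with an interval missing $L_x$. So $P(I)$ contains every function taking least values off $L_x$.

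Changing one value preserves membership in $P(I)$. Distinct members either have a first difference, or begin to differ along an interval on which one is least and the other greatest. Hence $P(I)$ is a tree product. It is closed if $I$ misses $L_x$, and it is a singleton if $I$ is empty. If $I$ is a well-ordered sum of intervals $I_\xi$, then $P(I)\cong\prod_\xi P(I_\xi)$. Thus (R3) holds if we set
\[
[w_{yz}]=\mathsf n'_y\,P((y,z))\,\mathsf n_z .
\]
Let $Z_0=\mathbb Z$ and $Z_1=\omega_1\mathbb Z$, and put $[g_i]=\mathsf q_iB^{\omega_1}Z_i\mathsf q'_i$.

Fix a cardinal bounding the sizes of all these orders, and call an order \emph{small} if it has at most this size. Let $N$ be a sum in which every small order type occurs, and let $U=N^\omega$. For small $K$ we have $U\preceq KU\preceq NU\cong U$. So any two orders in the class $\mathcal C=\{KU:K\text{ small}\}$ are isomorphic to intervals of one another, and each accommodates every small order. Define
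\[
C_i=B^{\omega_1}Z_iU\in\mathcal C,\qquad [c_i]=C_iM_\mu ,
\]
where $\mu>|U|$ is regular. The orders $Z_0U$ and $Z_1U$ have different cofinalities, so $C_0\not\cong C_1$ by \eqref{cancel}.

\begin{lemma}
The relations (R4) hold.
\end{lemma}

\begin{proof}
Let $C=C_j$, and say that $K$ \emph{fixes} $C$ if $KC\cong C$. Small closed orders fix $C$ by Lemma \ref{lind}, and $B^\alpha$ fixes $C$ for countable $\alpha$. This takes care of $p_\sigma$, $l_n$ and $r_n$. The fibers of $D$ are closed, so $DC\cong\Omega C\cong C$. Since $C\cong E^*EC$ and $E^*E^*\cong E^*$, the order $E^*$ fixes $C$. Also, $EC$ is a final segment of $E^*EC$ and begins with a copy of $C$, so $E$ fixes $C$ by Lindenbaum's theorem. Hence all of $G$ fixes $C$. Lemma \ref{countable} gives $\mathbb Z\mathsf q_i'C\cong\mathbb ZU$, so $[g_i]C\cong\mathsf q_iC_i\cong C_i$.

It remains to show that $P(I)$ fixes $C$. Cutting $I$ at the points of $L_x$ gives
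\[
P(I)\cong\Bigl(\prod_{\xi<\alpha}K_\xi B\Bigr)K,
\]
where $\alpha$ is countable and $K$ and the $K_\xi$ are small and closed. So it is enough to prove that $(\prod_\xi K_\xi B)C\cong B^\alpha C$.

Write $B=B_-+B_0+B_+$, where $B_0$ is the convex hull of a copy of $\mathbb Z$. Then $K_\xi B\cong B_-+N_\xi+B_+$, where $N_\xi$ begins and ends with a copy of $B_0$. Both $B_0$ and $N_\xi$ have cofinality and coinitiality $\omega$. Consider the sequences from $B_-+\{\star\}+B_+$, of length at most $\alpha$, that either end at their first $\star$, or have length $\alpha$ and contain no $\star$. The two orders being compared are replacements of this lexicographically ordered set. Over a sequence without $\star$, both fibers are $C$. Over a sequence with $\star$ in position $\xi$, the fibers are $N_\xi Y$ and $B_0Y'$ for some $Y,Y'\in\mathcal C$. These are isomorphic by Lemma \ref{countable}.
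\end{proof}

Thus $s\mapsto[s]$ is a homomorphism into the order types. The next lemma completes the proof of Theorem \ref{sigma}.

\begin{lemma}
If $[s]\cong[s']$, then $s=s'$.
\end{lemma}

\begin{proof}
An irreducible word consists of a string of letters $c_i$ followed by a word without them, where either part may be empty. By Lemma \ref{split} for $M_\mu$, the initial strings of $s$ and $s'$ are equal, and the remaining parts give isomorphic orders. So we may assume that no $c_i$ occurs.

Let $F$ be the finite set of subscripts of the letters $w_{yz}$ in $s$ and $s'$. Using (R3) backwards, rewrite both words so that $w_{yz}$ occurs only when $y,z$ are consecutive in $F$. The new words still admit no application of (R1) or (R2). Substituting the definitions turns each into a finite string whose symbols are markers, elements of $G$ (with $B$ read as $b$), and orders $P((y,z))$ or $B^{\omega_1}Z_i$. Of any two adjacent symbols, at least one is a marker.

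We claim that the two strings are equal. The intervals $(y,z)$ miss $F$, so the orders $P((y,z))$ are $\kappa$-free for the cardinals $\kappa$ of the markers $\mathsf n_v,\mathsf n_v'$ with $v\in F$. Apply Lemma \ref{split} to these markers, one after another. They must occur in the same sequence in both strings, and corresponding substrings between them have isomorphic products. The substring following $\mathsf n'_y$ is the single symbol $P((y,z))$, where $z$ is the successor of $y$ in $F$. The other substrings contain no symbol of this kind, so we can split them at all remaining markers. What follows $\mathsf q_i$ is $B^{\omega_1}Z_i$. Every other piece is empty or a single element of $G$, and is determined by its order type. This proves the claim.

Finally, the string determines the rewritten word. Let $\sigma=x\res n$. Since the word has no factor $l_nbr_n$, the copies of $[l_n]$ end exactly at the occurrences of $\mathsf m_\sigma$ not followed by $b\,\mathsf m'_\sigma$. Similarly, the copies of $[r_n]$ begin exactly at the occurrences of $\mathsf m'_\sigma$ not preceded by $\mathsf m_\sigma b$. Once these are located, each remaining $\mathsf m_\tau$, $\mathsf n_y'$ or $\mathsf q_i$ begins a letter $p_\tau$, $w_{yz}$ or $g_i$. The symbols left over are letters from $G$. Hence $s=s'$.
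\end{proof}

\end{document}
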